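\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\corank}{corank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A determinantal formula for the L\"uroth invariant}
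\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plane quartics circumscribed to a complete pentalateral are dense in a hypersurface of degree $54$ in $\PP^{14}$, whose equation is the L\"uroth invariant. We prove that this invariant is the determinant of an explicit quadratic form in $21$ variables, a sum of seven symbolic monomials. The kernel of the form gives the conic inscribed in the pentalaterals. We also show that the singular locus of the L\"uroth hypersurface is irreducible of degree $1215$. The main tool is the ring of $\SL(4)$-invariants of nets of quadrics in $\PP^3$.
\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Five lines in $\PP^2$, no three of them concurrent, form a \emph{complete pentalateral}, with ten vertices. L\"uroth \cite{Lu} discovered that, contrary to a count of constants, the general quartic does not pass through the vertices of any pentalateral. The nonsingular quartics which do are dense in an irreducible hypersurface $\cL\subset\PP^{14}$. Its points are the \emph{L\"uroth quartics} and its equation is the \emph{L\"uroth invariant}. Morley \cite{Mo} found that $\deg\cL=54$. Modern proofs are due to Le Potier and Tikhomirov \cite{PT}, through Barth's description of $\cL$ by curves of jumping lines \cite{Ba}, and to Ottaviani and Sernesi \cite{OS1}.

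The problem of writing the invariant down is classical. White and Miller \cite{WM} tried to obtain it from a discriminant, which turned out to vanish identically \cite{O2}. Morley proposed an expression in invariants of lower degree; Ottaviani and Sernesi \cite{OS2} showed that it is impossible and suggested a correction. Basson, Lercier, Ritzenthaler and Sijsling \cite{BLRS} excluded the correction too, and computed the invariant by interpolation on a computer. Their result is a sum of $1164$ monomials in the Dixmier--Ohno invariants, with rational coefficients having up to $680$ digits in the numerator. Ottaviani \cite[\S 4.8]{O3} then asked for a determinantal formula or another simple description. In this paper we give such a formula.

Let $V$ be the space of linear forms in $(x,y,z)=(x_1,x_2,x_3)$, and let $(u,v,w)=(u_1,u_2,u_3)$ be the dual coordinates. A quartic $f\in S^4V$ and an element $(G,K)$ of the $21$-dimensional space
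\[
U=S^4V^\vee\oplus S^2V^\vee
\]
are given by symmetric tensors: $f=f_{ijkl}x_ix_jx_kx_l$, $G=G^{ijkl}u_iu_ju_ku_l$, $K=K^{ij}u_iu_j$, where repeated indices are summed. We use the symbolic notation
\[
f=a_x^4=b_x^4=c_x^4=d_x^4,\qquad G=u_\alpha^4=u_\beta^4,\qquad K=u_\kappa^2=u_\lambda^2 ,
\]
in which $a_\alpha=a_i\alpha^i$ and $(abc)$ is a determinant. A translation into tensor notation is given in (\ref{E:forms}).

\begin{theorem}\label{T:main}
The L\"uroth invariant of $f$ is, up to a nonzero constant, the determinant of the following quadratic form on $U$:
\begin{align*}
\Phi_f(G,K)={}&a_\alpha^4b_\beta^4-32\,a_\alpha^3a_\beta b_\alpha b_\beta^3+36\,a_\alpha^2a_\beta^2b_\alpha^2b_\beta^2\\
&-24\,(abc)^2a_\alpha^2b_\alpha^2c_\kappa^2+48\,(abc)^2a_\alpha^2b_\alpha b_\kappa c_\alpha c_\kappa\\
&+11\,(abc)^4d_\kappa^2d_\lambda^2-36\,(abc)^2(abd)^2c_\kappa c_\lambda d_\kappa d_\lambda .
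\end{align*}
\end{theorem}

The blocks of the symmetric matrix of $\Phi_f$ have degrees $2$, $3$, $4$ in $f$, so its determinant has degree $15\cdot2+6\cdot4=54$. The proof uses neither a computer nor Morley's theorem, of which it gives a new proof.

The pentalaterals inscribed in a general L\"uroth quartic are all tangent to one conic, and they define an even theta-characteristic, called \emph{pentalateral} (see \S\ref{S:nets}). In \cite{O2} the conic is found among the $29$ singular points of a quartic hypersurface in $\PP^5$. The form $\Phi_f$ reduces this problem to linear algebra. For $K\in S^2V^\vee$ put $\Delta_K=K^{ij}\partial_i\partial_j$, and let $Ku$ be the point with coordinates $K^{ij}u_j$. If $\det K=\det(K^{ij})$ is not zero, define $\tau_Kf\in S^4V^\vee$ by
\begin{equation}\label{E:tau}
\det K\cdot\tau_Kf=-3f(Ku)+\tfrac14K(u)\,(\Delta_Kf)(Ku)-\tfrac1{64}K(u)^2\,\Delta_K^2f .
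\end{equation}

\begin{theorem}\label{T:kernel}
(i) Suppose that $f$ vanishes at the vertices of a complete pentalateral, and let $K$ be the conic of the dual plane through its five sides. Then $(\tau_Kf,K)\in\ker\Phi_f$.

(ii) If $f$ is nonsingular, the corank of $\Phi_f$ is equal to the number of pentalateral theta-characteristics of $f$, and to the multiplicity of $\cL$ at $f$. It is $1$ for a general L\"uroth quartic.
\end{theorem}

Ottaviani and Sernesi proved in \cite{OS2} that $\cL$ is not normal. We determine its singular locus.

\begin{theorem}\label{T:sing}
The singular locus of $\cL$ is the set of quartics $f$ with $\corank\Phi_f\ge2$. It is irreducible, of dimension $12$ and degree $1215$. At its general point $\cL$ has two smooth branches, which meet transversally.
\end{theorem}

The quartics in this locus are described explicitly in Prop.~\ref{P:two}.

The paper is organized as follows.

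\noindent In the first section we recall the facts on nets of quadrics that we need, and we attach to each net a conic $K$ and a quartic $G$ in the dual plane. In the second section we compute them for the net of a pentalateral.

\noindent In the third section we describe the invariants of nets as a module over the polynomial ring in the coefficients of $f$. This shows that a symmetric matrix of the required shape exists. The search for it was suggested by the Poincar\'e series computed by Danila \cite{Da} for the moduli space of rank $2$ sheaves on $\PP^2$ with $c_1=0$, $c_2=4$.

\noindent Invariance leaves eight unknown constants in the matrix. They are found in the fourth section, where Theorems \ref{T:main} and \ref{T:kernel} are proved. The last section deals with the singular locus.

\section{Nets of quadrics and the Toeplitz invariant}\label{S:nets}

Let $W=\kk^4$, with basis $e_1,\dots,e_4$. A \emph{net} is an element $A=xA_1+yA_2+zA_3$ of $\cN=V\otimes S^2W$, that is a symmetric $4\times4$ matrix of linear forms. The group $\GL(W)$ acts by $A\mapsto gAg^t$. Let
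\[
\cA=\kk[\cN]^{\SL(W)},
\]
graded by the degree in $A$. The coefficients of $f=\det A$ generate a polynomial subring $S=\kk[S^4V]$ of $\cA$. We keep the grading of $\cA$ on $S$, so that $S$ is generated by $S_4$.

The matrix $\sqrt{-1}\cdot\mathrm{Id}\in\SL(W)$ acts on $\cN$ as $-1$, so $\cA_d=0$ for odd $d$. For even $d$, an element $g\in\GL(W)$ multiplies the values of the elements of $\cA_d$ by $(\det g)^{d/2}$. We write $\cA=\cA^+\oplus\cA^-$ according as $d\equiv0$ or $2 \pmod 4$. Then $\cA^+$ is the ring of invariants of
\[
\Gamma=\{g\in\GL(W):\det g=\pm1\}/\{\pm\mathrm{Id}\},
\]
and $\cA^-$ is the module of semi-invariants for the character $\det$ of $\Gamma$.

We use the following known results.

\begin{itemize}
\item[(a)] (Wall \cite{Wa}) A net is $\SL(W)$-unstable if and only if $\det A=0$. Hence $\cA$ is finite over $S$.

\item[(b)] (Hesse; see \cite[\S 3]{PSV} and \cite[Ch.~6]{Do}) If $f$ is nonsingular, the nets with determinant $f$ form $36$ orbits under $\Gamma$, one for each even theta-characteristic. Any two of these orbits are related by a bifid substitution. This means that they have representatives with zero diagonal, obtained from each other by exchanging the entries in the positions $12\leftrightarrow34$, $13\leftrightarrow24$, $14\leftrightarrow23$.

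\item[(c)] (Toeplitz \cite{To}; see \cite[\S\S 4, 6]{O1}) The \emph{pentalateral nets} $\sum_{k=0}^4\ell_kp_k^2$, with $\ell_k\in V$ and $p_k\in W$, are dense in the zero locus of an invariant $\Lambda\in\cA_6$. If $p_i=e_i$ for $i\ge1$ and $p_0=\sum e_i$, the determinant is $\sum_k\prod_{j\ne k}\ell_j$. By (a), the determinant therefore maps $\{\Lambda=0\}$ onto the cone over $\cL$.

\item[(d)] (Hochster--Roberts \cite{HR}, Knop \cite{Kn}; see also \cite{KL}) The ring of invariants of a linear representation $X$ of a connected semisimple group is Gorenstein. If the points with infinite stabilizer have codimension at least $2$ in $X$, its Hilbert series is a rational function of degree $-\dim X$.
\end{itemize}

We call an even theta-characteristic on a nonsingular quartic \emph{pentalateral} if $\Lambda$ vanishes on the corresponding orbit.

Each $\cA_d$ is a polynomial representation of $\GL(3)$, acting on $(A_1,A_2,A_3)$. The \emph{type} of an irreducible summand is its highest weight, a partition of $d$. We write $\spn F$ for the span of the coefficients of a covariant or contravariant $F$. It has type $(k+l,l,l)$ for a covariant of order $k$, and $(k+l,k+l,l)$ for a contravariant of class $k$. For the classical concomitants of nets we refer to Gizatullin \cite{Gi}; the few that we need are constructed here.

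An element of $\cA$ is determined by its values on the nets
\begin{equation}\label{E:slice}
A=\diag(m_1,\dots,m_4)+z\,(a_{ij}),\qquad m_i=\xi_ix+\eta_iy,
\end{equation}
because a general pencil of quadrics can be diagonalized. Put $[ij]=\xi_i\eta_j-\xi_j\eta_i$ and
\begin{gather*}
\pi_1=[12][34],\qquad \pi_2=[13][42],\qquad \pi_3=[14][23],\\
\rho_1=\pi_3-\pi_2,\qquad\rho_2=\pi_1-\pi_3,\qquad\rho_3=\pi_2-\pi_1 .
\end{gather*}

\begin{lemma}\label{L:hw}
For every $k\ge0$ there is a highest weight vector $\Lambda_k\in\cA_{4k+6}$, of weight $(2k+2,2k+2,2)$, whose value on (\ref{E:slice}) is
\begin{equation}\label{E:Lk}
\Lambda_k=a_{12}a_{34}\,\pi_1\rho_1^k+a_{13}a_{24}\,\pi_2\rho_2^k+a_{14}a_{23}\,\pi_3\rho_3^k .
\end{equation}
\end{lemma}

\begin{proof}
Compose the isomorphism $*\colon\wedge^2W\to\wedge^2W^\vee$ with $\wedge^2A$. This gives a quadratic form $N=N_{ij}x_ix_j$ with coefficients $N_{ij}=N_{ji}\in\mathrm{End}(\wedge^2W)$. For $A=\diag(m_1,\dots,m_4)$ it acts on each of the three planes $\spn{e_i\wedge e_j,\,e_k\wedge e_l}$, $\{i,j,k,l\}=\{1,2,3,4\}$, by
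\begin{equation}\label{E:N}
\pm\begin{pmatrix}0&m_im_j\\ m_km_l&0\end{pmatrix}.
\end{equation}
Hence, for the net (\ref{E:slice}), the operator $\rho=2(N_{11}N_{22}+N_{22}N_{11}-2N_{12}^2)$ acts on this plane as the scalar $[ik][jl]+[il][jk]$. The three scalars are $\rho_1,\rho_2,\rho_3$.

Where $\det A_1\ne0$ define
\[
\omega=A_3A_1^{-1}A_2-A_2A_1^{-1}A_3\in\wedge^2W,\qquad \Lambda_k=\det A_1\cdot\Pf(\omega,\rho^k\omega),
\]
using the symmetric bilinear form with $\Pf(\omega,\omega)=\Pf\omega$. This function is $\SL(W)$-invariant. On (\ref{E:slice}) we have $\omega_{ij}=a_{ij}[ij]/\xi_i\xi_j$, which gives (\ref{E:Lk}). Formula (\ref{E:Lk}) shows that $\Lambda_k$ is invariant under $\SL(2)$ acting on $(A_1,A_2)$. So it is also regular where $\det A_2\ne0$, and therefore it is a polynomial. Since (\ref{E:Lk}) does not involve the $a_{ii}$, it is unchanged when a combination of $A_1,A_2$ is added to $A_3$.
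\end{proof}

We denote by $K_A\in S^2V^\vee$ and $G_A\in S^4V^\vee$ the contravariants whose values on the line $z=0$ are $\Lambda_1$ and $\Lambda_2$. They have degrees $10$ and $14$, and types $(4,4,2)$ and $(6,6,2)$.

\begin{lemma}\label{L:low}
(i) $\cA_2=0$, $\cA_4=S_4$ and $\cA_6=\kk\Lambda_0$. Thus we may take $\Lambda=\Lambda_0$. This polynomial is irreducible, and it divides neither $K_A$ nor $G_A$.

(ii) $\cA_{10}$ is the sum of $\Lambda S_4$, of $\spn K$, and possibly of summands of type $(4,3,3)$.

(iii) There is a nonzero covariant conic $C_A$ of degree $8$, of type $(4,2,2)$.
\end{lemma}

\begin{proof}
By Pieri's rule $(S^2W)^{\otimes4}$ contains just one $\SL(W)$-invariant, so $\cA_4=S_4$.

Let $F\in\cA_{4k+2}$ be nonzero and homogeneous of degree at most $2$ in $A_3$, and restrict it to (\ref{E:slice}). It has weight $2k+1$ for each coordinate of the diagonal torus of $\GL(W)$. So in every monomial each index occurs an odd number of times among the $a_{ij}$. Thus $F$ is a combination of $a_{12}a_{34}$, $a_{13}a_{24}$, $a_{14}a_{23}$, with coefficients of degree $k$ in each $m_i$. A permutation of the indices multiplies $F$ by its sign. Hence $F$ is determined by the coefficient of $a_{12}a_{34}$. This coefficient is $[12][34]\psi$, where $\psi$ has degree $k-1$ in each $m_i$ and is invariant under $(12)$, $(34)$ and $(13)(24)$.

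For $k=0$ there is no such $\psi$, and for $k=1$ it is constant. This gives $\cA_2$ and $\cA_6$. For $k=2$ the possible $\psi$ form the $\SL(2)$-module $S^2(S^2\kk^2)=S^4\kk^2\oplus\kk$. So the only types in $\cA_{10}$ with last part at most $2$ are $(6,2,2)$ and $(4,4,2)$, each occurring once. This proves (ii). The factors of $\Lambda$ belong to $\cA$, so $\Lambda$ is irreducible. By (\ref{E:Lk}) it does not divide $\Lambda_1$ or $\Lambda_2$.

For (iii) put $C_A=\varepsilon^{ikm}\varepsilon^{jln}\tr(N_{ij}N_{kl}N_{mn}N)$, where $\varepsilon$ is the alternating tensor. If $A=\diag(m_1,\dots,m_4)$ with $m_i\in V$, then (\ref{E:N}) gives
\[
C_A=-\tfrac12\sum_{i<j}\det(m_i,m_j,m_k)\det(m_i,m_j,m_l)\,m_km_l,
\]
where $\{k,l\}$ is the complement of $\{i,j\}$. For $(m_i)=(x,y,z,-x-y-z)$ this is $\frac12\sum_{k<l}m_km_l\ne0$.
\end{proof}

\begin{lemma}\label{L:free}
Suppose that $\det A$ is irreducible, or that $\Lambda(A)=0$ and $\det A$ has no linear factor. Then $A$ has trivial stabilizer in $\Gamma$, and $d\Lambda\ne0$ at $A$.
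\end{lemma}

\begin{proof}
After changing coordinates in $V$ and $W$ we may assume $A_1=\mathrm{Id}$. Then $\omega=[A_3,A_2]$ and $\Lambda=\Pf\omega$. We claim that the pair $(A_2,A_3)$ acts irreducibly on $W$. A composition series gives a factorization of $\det A$, so we only have to exclude two irreducible composition factors of dimension $2$ when $\Lambda(A)=0$. But two $2\times2$ matrices without a common eigenvector have an invertible commutator, so in that case $\omega$ would be invertible.

An element of the stabilizer is orthogonal and commutes with $A_2,A_3$, so it is $\pm\mathrm{Id}$. If $d\Lambda=0$, then $\tr(*\omega\,[M,A_i])=0$ for $i=2,3$ and all symmetric $M$. The symmetric matrices $[A_i,*\omega]$ are then zero. So $*\omega$ is scalar and skew, hence $\omega=0$. This contradicts irreducibility.
\end{proof}

\section{The contravariants of a pentalateral net}\label{S:penta}

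\begin{prop}\label{P:KG}
After multiplying $G_A$ by a nonzero constant, the following holds. Let $A=\sum_{k=0}^4\ell_kp_k^2$, where the $\ell_k$ form a complete pentalateral and any four of the $p_k$ are independent. Then $K_A$ is a nonzero equation of the conic through $\ell_0,\dots,\ell_4$, and
\[
G_A=\tau_{K_A}(\det A).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} We may take $p_i=e_i$ for $i\ge1$ and $p_0=\sum e_i$. If $\ell_0=z$, the net has the form (\ref{E:slice}) with $a_{ij}=1$ for $i\ne j$, and $K_A(\ell_0)=\sum\pi_i\rho_i=0$. By covariance and symmetry $K_A$ vanishes on all the $\ell_k$. The conic through five points is given by the $6\times6$ determinant $\ell\mapsto\det(\ell^2,\ell_0^2,\dots,\ell_4^2)$. Its coefficients have degree $10$ in the $\ell_k$, and they have no common factor, since they vanish simultaneously only in codimension $2$. So $K_A$ is a constant multiple of this determinant, for arbitrary $\ell_k$. The constant is not zero, by (c) and Lemma \ref{L:low}(i).

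\emph{Step 2.} For $h=(h_0,\dots,h_8)$ consider the \emph{Hankel net}
\[
A(h)=(h_{i+j}\,x+h_{i+j+1}\,y-h_{i+j+2}\,z)_{0\le i,j\le3}.
\]
For $h(t)=(1,t,\dots,t^8)$ we get $\ell(t)p(t)^2$, where $p(t)=(1,t,t^2,t^3)$ and $\ell(t)=x+ty-t^2z$ runs over the conic
\[
K_0=v^2+uw .
\]
So the Hankel nets are stable under $\SL(2)$, acting on $W$ through the twisted cubic and on $V$ through $\mathrm{SO}(K_0)$. Five general lines are tangent to a smooth conic, and five general points of $\PP^3$ have no moduli. Hence the Hankel nets lie in $\{\Lambda=0\}$, and their $\SL(V)\times\SL(W)$-translates are dense in it.

The catalecticant $\Cat(h)=\det(h_{i+j})_{0\le i,j\le4}$ is the irreducible equation of the closure of the sums $\sum_{k=1}^4\mu_kh(t_k)$. For such a sum the net $A(h)$ is diagonal in the basis $p(t_k)$. By the weight argument of Lemma \ref{L:low}, every monomial of an element of $\cA^-$ contains at least two off-diagonal entries. So on Hankel nets every element of $\cA^-$ is divisible by $\Cat^2$. Therefore
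\begin{equation}\label{E:hankel}
K_{A(h)}=c\,\Cat(h)^2K_0\quad(c\ne0),\qquad G_{A(h)}=\Cat(h)^2\,G'(h),
\end{equation}
where $G'$ has degree $4$ in $h$.

Let $h=\sum_{k=0}^4\mu_kh(t_k)$. In a basis of $W$ which starts with $p(t_k)$, the parameter $\mu_k$ occurs only in the first diagonal entry. This entry has weight $2$ and $G_A$ has weight $7$, so $G_{A(h)}$ has degree at most $3$ in $\mu_k$. Since $\Cat(h)=\prod\mu_k\prod_{i<j}(t_i-t_j)^2$, the form $G'$ has degree at most $1$ in each $\mu_k$. In particular it vanishes on sums of three terms. For a sum of four terms it follows that
\[
G'(h)=\mu_1\mu_2\mu_3\mu_4\prod_{1\le i<j\le4}(t_i-t_j)^2\cdot g(t_1,\dots,t_4),
\]
where $g$ is symmetric and has degree at most $8-6=2$ in each $t_k$. The quartic $\det A(h)$ has the same expression, with $\prod\ell(t_k)$ in place of $g$. The $15$ coefficients of $\prod\ell(t_k)$ are a basis of the symmetric polynomials of degree at most $2$ in each variable. A form of degree $4$ in $h$ is determined by its values on sums of four terms. Hence $G'(h)=T(\det A(h))$ for a unique linear map $T\colon S^4V\to S^4V^\vee$. By uniqueness $T$ commutes with $\mathrm{SO}(K_0)$.

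\emph{Step 3.} The $\mathrm{SO}(K_0)$-module $S^4V$ is the sum of three distinct irreducible modules, and the three terms of (\ref{E:tau}), with $K=K_0$, are a basis of the equivariant maps. So there are constants $\gamma_i$, not all zero, such that, with $f=\det A$ and $K=K_A$,
\begin{equation}\label{E:gam}
\det K\cdot G_A=\gamma_0f(Ku)+\gamma_1K(u)(\Delta_Kf)(Ku)+\gamma_2K(u)^2\Delta_K^2f .
\end{equation}
This holds on Hankel nets, and by covariance on the whole of $\{\Lambda=0\}$.

Now take $\ell_0,\ell_1,\ell_2$ general in $\spn{y,z}$ and $\ell_3,\ell_4$ general in $\spn{x,y}$. By Step 1, $K$ is a nonzero multiple of $uw$, so the left side of (\ref{E:gam}) vanishes. Moreover $f(x,0,z)=\mu x^2z^2+\nu xz^3$ with $\mu\nu\ne0$. For $K=uw$ we have $Ku=(w/2,0,u/2)$, and the right side is
\[
\Big(\frac{\gamma_0}{16}+\gamma_1+4\gamma_2\Big)\mu\,u^2w^2+\Big(\frac{\gamma_0}{16}+\frac{3\gamma_1}4\Big)\nu\,u^3w .
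\]
Hence $(\gamma_0,\gamma_1,\gamma_2)$ is proportional to $(-3,\frac14,-\frac1{64})$.
\end{proof}

From now on $G_A$ is normalized in this way. On every Hankel net we then have
\begin{equation}\label{E:hankel2}
(G_A,K_A)=c\,\Cat(h)^2\,(\tau_{K_0}f,K_0),\qquad f=\det A(h).
\end{equation}

\begin{example}\label{X:test}
Let $A^0$ be the Hankel net with $h_4=1$ and all other $h_i$ zero. Then $\Cat(h)=1$, and the determinant is the quartic $f_2$ below. For $h_0=h_8=1/\epsilon$, $h_4=\epsilon$ and all other $h_i$ zero, the determinant is a polynomial in $\epsilon$ with constant term $f_1$. Formula (\ref{E:tau}) gives
\begin{align*}
f_1&=xy^2z+x^2z^2,& 4\,\tau_{K_0}f_1&=-2v^4+6uv^2w-u^2w^2,\\
f_2&=y^4+3xy^2z+x^2z^2,& 4\,\tau_{K_0}f_2&=-2v^4-14uv^2w+3u^2w^2 .
\end{align*}
We have $\Delta_{K_0}f_2=15y^2+10xz$ and $(\tau_{K_0}f_2)(\partial)f_2=-30$, and the cubic invariant $I_3=(abc)^4$ of $f_2$ is $5/4$. So \emph{none of $\Delta_{K_A}f$, $G_A(\partial)f$, $I_3$ vanishes at $A^0$, whereas $\Lambda$ does.}
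\end{example}

\section{The ring of invariants of nets of quadrics}\label{S:ring}

Let $S_+$ be the irrelevant ideal of $S$, and put $\bA=\cA/S_+\cA$.

\begin{theorem}\label{T:ring}
The $S$-modules $\cA^+$ and $\cA^-$ are free of rank $36$. The algebra $\bA$ is Gorenstein with socle in degree $30$, so that $\bA_{30-d}$ is dual to $\bA_d$. Its nonzero components of degree less than $15$ are
\[
\begin{array}{c|cccccc}
d&0&6&8&10&12&14\\ \hline
\bA_d&\kk&\kk\Lambda&\spn C&\spn K&\kk\Lambda^2&\spn G\oplus\Lambda\spn C\\
\dim&1&1&6&6&1&15+6
\end{array}
\]
Moreover $\Lambda^3\ne0$ in $\bA$.
\end{theorem}

\begin{proof}
An $\SL(W)$-stable divisor in $\cN$ is defined by an element of $\cA$, so by (a) it maps onto a divisor in $S^4V$. The reducible quartics have codimension $3$, so their preimage in $\cN$ contains no divisor. By Lemma \ref{L:free} the hypothesis of (d) is satisfied. Thus $\cA$ is free over $S$, and $\bA$ is Gorenstein with socle in degree $15\cdot4-30=30$. By (b) a general fibre of $\Spec\cA\to\Spec S$ has at most $72$ points. So $\dim\bA\le72$, and by duality
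\begin{equation}\label{E:36}
\sum_{d<15}\dim\bA_d\le36 .
\end{equation}

The types in $S_8$ are $(8)$, $(6,2)$, $(4,4)$. By Lemma \ref{L:low}, $1$, $\Lambda$, $\spn C$ and $\spn K$ are therefore nonzero in $\bA$. In degree $14$ we divide by $S_4\cA_{10}$. By Lemma \ref{L:low}(ii) and Pieri's rule, the types which can occur in this space are
\[
\begin{array}{ll}
(10,2,2),\ (8,4,2),\ (6,6,2)&\text{from }\Lambda S_8,\\
(8,4,2),\ (7,4,3),\ (6,4,4)&\text{from }S_4\spn K,\\
(8,3,3),\ (7,4,3)&\text{from the summands of type }(4,3,3).
\end{array}
\]
The summand of type $(6,6,2)$ is divisible by $\Lambda$, so it is not $\spn G$. The summand of type $(6,4,4)$ is $\spn{\Delta_Kf}$. By Example \ref{X:test} it is not divisible by $\Lambda$, so it is not $\Lambda\spn C$. Hence $\spn G$ and $\Lambda\spn C$ are nonzero in $\bA$.

So far we have found $35$ dimensions. By (\ref{E:36}) any further summand is one-dimensional, so its degree is divisible by $3$. In particular $\cA_8=S_8\oplus\spn C$. The only $\SL(V)$-invariant in $S_4\cA_8=S_{12}+S_4\spn C$ is $I_3$, which is not a multiple of $\Lambda^2$ by Example \ref{X:test}. So $\Lambda^2\ne0$ in $\bA$, and equality holds in (\ref{E:36}). This gives the table. The duality exchanges $\bA^+$ and $\bA^-$, so both have dimension $36$.

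Finally, the $\SL(V)$-invariants in
\[
S_4\cA_{14}=\Lambda S_{12}+S_8\spn K+S_4\spn G+\Lambda S_4\spn C
\]
are spanned by $\Lambda I_3$ and $G_A(\partial)f$. Suppose that $\Lambda^3=c_1\Lambda I_3+c_2G_A(\partial)f$. Evaluation at $A^0$ gives $c_2=0$. Then $\Lambda^2=c_1I_3$, which we have just excluded.
\end{proof}

The ring $R=\cA/(\Lambda)=R^+\oplus R^-$ is the ring of $\SL(W)$-invariants of the hypersurface $\{\Lambda=0\}$, so it is a domain. The matrix we are looking for is a presentation of its odd part $R^-$.

\begin{prop}\label{P:exist}
There is an $\SL(V)$-invariant quadratic form $\Psi_f$ on $U$, with coefficients in $S$, which has the following properties.
\begin{itemize}
\item[(i)] Its parts of bidegree $(2,0)$, $(1,1)$, $(0,2)$ in $(G,K)$ have degrees $2$, $3$, $4$ in $f$.
\item[(ii)] The sequence
\[
0\longrightarrow S\otimes U\stackrel{\Psi}{\longrightarrow}S\otimes U^\vee\longrightarrow R^-\longrightarrow0
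\]
is exact, where $\phi\in U^\vee$ is sent to $\phi(G_A,K_A)$. In particular $(G_A,K_A)\in\ker\Psi_{\det A}$ whenever $\Lambda(A)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a graded $\SL(V)$-equivariant isomorphism of $S$-modules $\cA\simeq S\otimes\bA$. Let $\chi\colon\cA\to S$ be the projection on the summand given by the socle. By Nakayama's lemma the pairing $\chi(FF')$ is perfect, and it identifies $\cA^-$ with the dual of $\cA^+$. So $R^-=\cA^-/\Lambda\cA^+$ is the cokernel of the symmetric bilinear form
\[
(F,F')\longmapsto\chi(\Lambda FF')\qquad\text{on }\cA^+ .
\]

The nonzero components of $\bA^-$ have degrees $6,10,14,18,22,30$. Multiplication by $\Lambda$ is injective on $\bA_0$, $\bA_8$ and $\bA_{12}$. By duality it maps onto $\bA_{30}$, $\bA_{22}$ and $\bA_{18}$. Hence
\[
\bA^-/\Lambda\bA^+=\spn G\oplus\spn K .
\]
The radical of our form modulo $S_+$ is dual to this space. So it is a copy of $U$, with $S^4V^\vee$ in degree $16$ and $S^2V^\vee$ in degree $20$.

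Let $U'$ be a graded invariant complement of $U$ in $\bA^+$. On $S\otimes U'$ the form is unimodular, because its determinant is homogeneous and is nonzero modulo $S_+$. Hence $S\otimes U'$ splits off orthogonally. Its orthogonal complement is isomorphic to $S\otimes U$, compatibly with the grading and with $\SL(V)$. Let $\Psi$ be the restriction of the form to this complement. It is injective with cokernel $R^-$. Its blocks have degrees $8$, $12$, $16$ in $A$, the first being $16+16+6-30$. This is (i).

The two summands of $U^\vee$ map onto submodules of type $(6,6,2)$ in $R_{14}$ and $(4,4,2)$ in $R_{10}$. Since $R_{14}=\spn G+S_4\spn K$ and $R_{10}=\spn K$, these are $\spn G$ and $\spn K$. After rescaling the two summands of $U$ we obtain (ii).
\end{proof}

\section{The formula and its proof}\label{S:proof}

Define tensors $\sigma$, $H$, $E$, of degrees $2$, $3$, $4$ in $f$, by
\begin{gather*}
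\sigma^{ijkl}u_iu_ju_ku_l=(abu)^4,\qquad
H_{pq,rs,th}=\varepsilon^{ikm}\varepsilon^{jln}f_{ijpq}f_{klrs}f_{mnth},\\
E_{pq,rs}=\sigma^{ijkl}f_{ijpq}f_{klrs}.
\end{gather*}
The tensors $H$ and $E$ are symmetric in their pairs of indices, and $I_3=\sigma^{ijkl}f_{ijkl}$. Consider the eight invariants
\begin{equation}\label{E:forms}
\begin{array}{lll}
Q_0&=a_\alpha^4b_\beta^4&=(f_{ijkl}G^{ijkl})^2,\\[2pt]
Q_1&=a_\alpha^3a_\beta b_\alpha b_\beta^3&=f_{ijkp}G^{ijkq}f_{lmnq}G^{lmnp},\\[2pt]
Q_2&=a_\alpha^2a_\beta^2b_\alpha^2b_\beta^2&=f_{ijpq}G^{ijrs}f_{klrs}G^{klpq},\\[2pt]
B_0&=(abc)^2a_\alpha^2b_\alpha^2c_\kappa^2&=H_{pq,rs,ij}G^{pqrs}K^{ij},\\[2pt]
B_1&=(abc)^2a_\alpha^2b_\alpha b_\kappa c_\alpha c_\kappa&=H_{pq,ri,sj}G^{pqrs}K^{ij},\\[2pt]
D_0&=(abc)^4d_\kappa^2d_\lambda^2&=I_3\,f_{pqrs}K^{pq}K^{rs},\\[2pt]
D_1&=(abc)^2(abd)^2c_\kappa^2d_\lambda^2&=E_{pq,rs}K^{pq}K^{rs},\\[2pt]
D_2&=(abc)^2(abd)^2c_\kappa c_\lambda d_\kappa d_\lambda&=E_{pq,rs}K^{pr}K^{qs}.
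\end{array}
\end{equation}
In this notation
\[
\Phi=Q_0-32Q_1+36Q_2-24B_0+48B_1+11D_0-36D_2 .
\]

\begin{lemma}\label{L:span}
There are constants $c_i$, $b_i$, $d_i$ such that $\Psi=\sum c_iQ_i+2\sum b_iB_i+\sum d_iD_i$.
\end{lemma}

\begin{proof}
By the first fundamental theorem for $\SL(3)$, each block of $\Psi$ is a combination of symbolic monomials. Only two Greek letters occur in each block, so there are no brackets of Greek letters.

In the first block the monomials are $a_\alpha^ia_\beta^{4-i}b_\alpha^{4-i}b_\beta^i$, and exchanging $a,b$ exchanges $i$ with $4-i$. In the second block each monomial contains $(abc)^2$. It is $B_0$ or $B_1$ according as the two $\kappa$'s are attached to the same Latin letter or not.

In the third block there are four brackets. Put
\[
X_1=(bcd)a_\kappa,\quad X_2=-(acd)b_\kappa,\quad X_3=(abd)c_\kappa,\quad X_4=-(abc)d_\kappa,
\]
and define $Y_i$ in the same way with $\lambda$. Then $\sum X_i=\sum Y_i=0$, and the monomials are $\pm X_iX_jY_kY_l$. The invariant represented by such a product does not change when the indices $1,\dots,4$ are permuted. If an index occurs only once, we may therefore average it over the values not taken by the other indices. Using $\sum X_i=0$ or $\sum Y_i=0$, we obtain products with fewer distinct indices. We end with $X_4^2Y_4^2=D_0$, $X_3^2Y_4^2=D_1$ and $X_3Y_3X_4Y_4=D_2$.
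\end{proof}

\begin{prop}\label{P:const}
$\Psi$ is a nonzero constant multiple of $\Phi$.
\end{prop}

\begin{proof}
By Prop.~\ref{P:exist} and (\ref{E:hankel2}), we have $(\tau_{K_0}f,K_0)\in\ker\Psi_f$ for the determinant $f$ of a general Hankel net. This is a closed condition on $f$, so it holds for the quartics $f_1,f_2$ of Example \ref{X:test}. We show that this determines the eight constants up to a common factor.

Restrict the forms (\ref{E:forms}) to
\begin{gather*}
f=ry^4+12s\,xy^2z+6t\,x^2z^2,\\
G=g_0v^4+12g_1uv^2w+6g_2u^2w^2,\qquad K=k_0v^2+k_1uw .
\end{gather*}
Thus $f_{2222}=r$, $f_{1223}=s$, $f_{1133}=t$. Up to symmetry, the nonzero components of $\sigma$ and $H$ are
\[
\begin{array}{lll}
\sigma^{2222}=6t^2,&\sigma^{1223}=4st,&\sigma^{1133}=2rt+4s^2,\\[2pt]
H_{22,22,22}=-6rs^2,&H_{22,22,13}=-2s^3-4rst,&H_{22,13,13}=-2rt^2-4s^2t,\\[2pt]
H_{13,13,13}=-6st^2,&H_{11,33,22}=rt^2,&H_{11,33,13}=st^2,\\[2pt]
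H_{12,23,22}=2s^3,&H_{12,23,13}=2s^2t,&H_{11,23,23}=H_{33,12,12}=-2s^2t .
\end{array}
\]
Substitution in (\ref{E:forms}) gives
\begin{align*}
Q_0={}&(rg_0+12sg_1+6tg_2)^2,\\
Q_1={}&(rg_0+6sg_1)^2+18(sg_1+tg_2)^2,\\
Q_2={}&(rg_0+2sg_1)^2+4(sg_0+2tg_1)(rg_1+2sg_2)+4(sg_1+2tg_2)^2+32s^2g_1^2+2t^2g_2^2,\\
B_0={}&k_0\big[-6rs^2g_0+(8s^3-16rst)g_1-(6rt^2+16s^2t)g_2\big]\\
&-k_1\big[(2s^3+4rst)g_0+8rt^2g_1+22st^2g_2\big],\\
B_1={}&k_0\big[-6rs^2g_0+(16s^3-8rst)g_1+4s^2tg_2\big]+k_1\big[2s^3g_0-rt^2g_1-8st^2g_2\big],\\
D_0={}&(18rt^2+72s^2t)(rk_0^2+2sk_0k_1+tk_1^2),\\
D_1={}&(6r^2t^2+24rs^2t+16s^4)k_0^2+(44rst^2+48s^3t)k_0k_1+(8rt^3+38s^2t^2)k_1^2,\\
D_2={}&(6r^2t^2+24rs^2t+16s^4)k_0^2+32s^3t\,k_0k_1+(5rt^3+21s^2t^2)k_1^2 .
\end{align*}
Take $f=12f_1$ or $12f_2$, with $K=2K_0$ and $G=\tau_Kf$. These are the two points
\[
(r,s,t;\,g_0,g_1,g_2;\,k_0,k_1)=(0,1,2;\,-12,3,-1;\,2,2),\quad(12,3,2;\,-12,-7,3;\,2,2).
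\]
At each of them the five derivatives $\frac12\partial\Psi/\partial g_i$, $\frac12\partial\Psi/\partial k_i$ vanish. This gives ten linear equations, whose coefficients are the rows of the following table.
\[
\begin{array}{c|rrrrrrrr}
&c_0&c_1&c_2&b_0&b_1&d_0&d_1&d_2\\ \hline
g_0&0&0&-4&-4&4&0&0&0\\
g_1&288&126&88&16&32&0&0&0\\
g_2&288&36&-24&-240&-48&0&0&0\\
k_0&0&0&0&56&40&288&128&96\\
k_1&0&0&0&112&8&864&400&232\\ \hline
g_0&-4320&-3240&-2628&-1980&-1188&0&0&0\\
g_1&-12960&-5670&-5304&-2640&-384&0&0&0\\
g_2&-4320&-540&-888&-1680&-48&0&0&0\\
k_0&0&0&0&12600&9000&64800&28800&21600\\
k_1&0&0&0&6000&-600&21600&13200&4200
\end{array}
\]
The first row says $b_1=c_2+b_0$. The seventh row plus $45$ times the second says $14c_2+20b_0=11b_1$. So $(c_2,b_0,b_1)=\gamma\,(36,-12,24)$ for some $\gamma\in\kk$. The second and third rows now give $(c_0,c_1)=\gamma\,(1,-32)$. The fourth, fifth and tenth rows become
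\begin{gather*}
36d_0+16d_1+12d_2=-36\gamma,\qquad 108d_0+50d_1+29d_2=144\gamma,\\
36d_0+22d_1+7d_2=144\gamma .
\end{gather*}
Their only solution is $(d_0,d_1,d_2)=\gamma\,(11,0,-36)$. Hence $\Psi=\gamma\Phi$, and $\gamma\ne0$ because $\Psi$ is injective. The three rows that we have not used are satisfied as well.
\end{proof}

Next we interpret the corank. Let $Y=\Spec R^+$. It is finite over the cone over $\cL$, and we write $Y_f$ for its scheme-theoretic fibre over $f$.

\begin{prop}\label{P:corank}
(i) The corank of $\Phi_f$ is at least the number of points of $Y_f$, and it is zero if $Y_f$ is empty.

(ii) If $f$ has no linear factor, then $Y$ is smooth along $Y_f$, and $\corank\Phi_f$ is the length of $Y_f$.

(iii) If $f$ is nonsingular, then $Y_f$ is reduced, and its points are the pentalateral theta-characteristics of $f$.
\end{prop}

\begin{proof}
By Propositions \ref{P:exist} and \ref{P:const}, $\corank\Phi_f=\dim R^-\otimes_S\kk(f)$. The $R^+$-module $R^-$ is nonzero and torsion free, so its support is $Y$. This gives (i).

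Over the quartics without linear factors, the hypersurface $\{\Lambda=0\}$ is smooth and $\Gamma$ acts freely on it, by Lemma \ref{L:free}. By Luna's slice theorem the quotient map to $Y$ is a principal $\Gamma$-bundle there. Hence this part of $Y$ is smooth, and $R^-$ is an invertible sheaf on it. This gives (ii).

By (b) and Lemma \ref{L:free}, the fibre of $\Spec\cA^+$ over a nonsingular quartic has $36$ points. Since $\cA^+$ is free of rank $36$, this fibre is reduced. So is its subscheme $Y_f$.
\end{proof}

In particular $\Spec\cA^+$ is \'etale over the nonsingular quartics, and so is $\Spec\cA$, because $\Gamma$ acts freely. On an \'etale neighbourhood of such a quartic, $\Lambda$ therefore gives $36$ functions $\Lambda_\theta$, each defined up to sign, and $Y$ is the disjoint union of the smooth hypersurfaces $\{\Lambda_\theta=0\}$.

It remains to see when two of the $\Lambda_\theta$ vanish. To six linear forms $(l_i,m_i)_{i=1,2,3}$ we associate the conics $q_i=l_im_i$, their vertices $P_i=l_i\times m_i\in V^\vee$, and the net
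\begin{equation}\label{E:zero}
A=\begin{pmatrix}0&l_1&l_2&l_3\\ l_1&0&m_3&m_2\\ l_2&m_3&0&m_1\\ l_3&m_2&m_1&0\end{pmatrix},\qquad
\det A=\sum_iq_i^2-2\sum_{i<j}q_iq_j .
\end{equation}
Let $Z\subset V^6$ be the common zero locus of
\[
\Lambda'=(q_2-q_3)(P_1)+(q_3-q_1)(P_2)+(q_1-q_2)(P_3),\qquad\Lambda''=\det(P_1,P_2,P_3).
\]

\begin{prop}\label{P:two}
(i) A nonsingular quartic has at least two pentalateral theta-characteristics if and only if it is the determinant (\ref{E:zero}) of a point of $Z$.

(ii) $Z$ is irreducible of codimension $2$, and $d\Lambda'$, $d\Lambda''$ are independent at its general point.

(iii) A general L\"uroth quartic has exactly one pentalateral theta-characteristic.
\end{prop}

\begin{proof}
(i) We claim that on the nets (\ref{E:zero})
\begin{equation}\label{E:split}
\Lambda=c'\Lambda'+c''\Lambda'',\qquad c'c''\ne0 .
\end{equation}
By torus weights, each multihomogeneous part of $\Lambda$ has the same degree $\nu_i$ in $l_i$ and in $m_i$, with $\nu_1+\nu_2+\nu_3=3$. Each part is $\SL(V)$-invariant. For $\nu=(3,0,0)$ there is no invariant. For $\nu=(2,1,0)$ the only one is $q_2(P_1)$. For $\nu=(1,1,1)$ the decomposition $V\otimes V=S^2V\oplus V^\vee$ gives five invariants: the mixed discriminant of $q_1,q_2,q_3$, the three polar forms $q_i(P_j,P_k)$, and $\Lambda''$. A permutation of the basis of $W$ multiplies $\Lambda$ by its sign. A double transposition fixes the $q_i$ and changes the sign of two of the $P_i$, which excludes the polar forms. A transposition exchanges two of the $q_i$. This excludes the mixed discriminant, and it forces the terms $q_j(P_i)$ to combine into a multiple of $\Lambda'$. So $\Lambda=c'\Lambda'+c''\Lambda''$.

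The bifid substitution $l_i\leftrightarrow m_i$ fixes $\Lambda'$ and changes the sign of $\Lambda''$. If $c'c''=0$, then by (b) $\Lambda^2$ would have the same value on all the nets with a given nonsingular determinant. Being integral over $S$, it would belong to $S$, contrary to Theorem \ref{T:ring}. This proves (\ref{E:split}).

By (b), a nonsingular quartic with two pentalateral theta-characteristics comes from a point where $c'\Lambda'\pm c''\Lambda''=0$, that is from $Z$. The converse holds because a bifid substitution always changes the orbit \cite[\S 3]{PSV}.

(ii) We have $\Lambda''=0$ if and only if some nonzero linear form vanishes at the three $P_i$. Up to $\GL(V)$ this form is $z$, and then
\[
l_i=\xi_in_i+s_iz,\qquad m_i=\eta_in_i+t_iz,\qquad n_i\in\spn{x,y}.
\]
Put $\delta_i=\xi_it_i-\eta_is_i$, so that $P_i=\delta_i\,n_i\times z$. In these parameters
\[
\Lambda'=\sum_{\text{cyclic}}\delta_1^2\,\big(\xi_2\eta_2[n_1n_2]^2-\xi_3\eta_3[n_1n_3]^2\big).
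\]
This is a quadratic form of rank $3$ in the $s_i,t_i$, and its coefficients have no common factor. So it is an irreducible polynomial. If $Z_0$ is its zero locus in the space of parameters, then $Z$ is the image of $\GL(V)\times Z_0$, and it is irreducible.

At a general point of $Z_0$ we have $\delta_1\delta_2\delta_3[n_1n_2]\ne0$. So $P_1,P_2$ are independent, $(l_3,m_3)\mapsto P_3$ is a submersion, and $d\Lambda''\ne0$. On the space of parameters $d\Lambda''$ pulls back to zero, while $d\Lambda'$ does not. Hence the two differentials are independent.

(iii) The variety $Z$ has dimension $16$. The three-dimensional torus $(l_i,m_i)\mapsto(\mu_il_i,\mu_i^{-1}m_i)$ acts on it, generically freely, and preserves the determinant. So the image of $Z$ in $S^4V$ has dimension at most $13$, while the cone over $\cL$ has dimension $14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
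Let $L\in S$ be the irreducible equation of $\cL$. By Prop.~\ref{P:corank}(i), $\det\Phi_f$ vanishes exactly on $\cL$. So it is a constant times $L^n$, where $n$ is the length of $R^-=\mathrm{coker}\,\Phi$ at the generic point of $\cL$. Since $L$ annihilates $R$, this length is the corank of $\Phi_f$ at a general point of $\cL$. By Propositions \ref{P:corank} and \ref{P:two}(iii) it is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}]
The quartics through the ten vertices are the combinations $\sum_k\mu_k\prod_{j\ne k}\ell_j$. If all $\mu_k$ are nonzero, such a quartic is the determinant of a pentalateral net with the same five lines. Then (i) follows from Propositions \ref{P:KG}, \ref{P:exist} and \ref{P:const}. The remaining cases follow by continuity.

The assertions on the corank in (ii) are contained in Propositions \ref{P:corank} and \ref{P:two}(iii). Near a nonsingular quartic, $\cL$ is the union of the smooth branches $\{\Lambda_\theta=0\}$. They are distinct by Prop.~\ref{P:two}(iii), and this gives the multiplicity.
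\end{proof}

\section{The singular locus of the L\"uroth hypersurface}\label{S:sing}

We need a quartic with exactly two pentalateral theta-characteristics. The formula provides one.

\begin{example}\label{X:cyclic}
Let $f=x^4+y^4+z^4+6t\,y^2z^2$, which is nonsingular for $9t^2\ne1$. Put $n=1+3t^2$. Up to symmetry, the nonzero components of $\sigma$ and $H$ are
\begin{gather*}
\sigma^{1111}=2n,\qquad\sigma^{2222}=\sigma^{3333}=2,\qquad\sigma^{2233}=2t,\\
H_{11,22,22}=H_{11,33,33}=2t,\qquad H_{11,22,33}=1+t^2,\qquad H_{11,23,23}=-2t^2 .
\end{gather*}
The space $U$ is the orthogonal sum of the following subspaces. The fourth is taken with both signs, and the fifth is taken a second time with $v,w$ exchanged. We write $g'=g_1+3tg_2$ and $g''=2tg_1+(1-3t^2)g_2$.
\begin{enumerate}
\item For $G=g_0u^4+g_1(v^4+w^4)+6g_2v^2w^2$ and $K=ku^2$,
\begin{align*}
\Phi_f={}&5g_0^2+4g_0g'-60g'^2+72\big[(1+t^2)g_1^2+4tg_1g_2+(1+9t^2)g_2^2\big]\\
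&-48kg''-6nk^2 .
\end{align*}
\item For $G=g_0(v^4-w^4)+4g_1v^3w+4g_2vw^3$ and $K=0$,
\[
\Phi_f=8(1-9t^2)g_0^2+96t(g_1^2+g_2^2)-64g_1g_2 .
\]
\item For $G=12g\,u^2vw$ and $K=2k\,vw$,
\[
\Phi_f=288tg^2+96n\,gk+(72t^3-168t)k^2 .
\]
\item For $G=6g\,u^2(v^2\pm w^2)$ and $K=k(v^2\pm w^2)$,
\[
\Phi_f=144(1\pm t)g^2\mp96n\,gk-12(n\mp11t\pm15t^3)k^2 .
\]
\item For $G=4g_0u^3v+4g_1uv^3+12g_2uvw^2$ and $K=2k\,uv$,
\[
\Phi_f=-64g_0g'+96kg'' .
\]
\end{enumerate}
Let $P(t)=(1+27t^2)(7+12t+9t^2)(7-12t+9t^2)$. Up to nonzero constants, the five determinants are
\[
P(t),\quad(1-9t^2)^2,\quad1+27t^2,\quad(1\mp3t)^2(7\pm12t+9t^2),\quad(1-9t^2)^2 .
\]
So the L\"uroth invariant of $f$ is a constant times $(1-9t^2)^8P(t)^2$. For $27t^2=-1$ the first and third determinants have a simple zero, and the others do not vanish. Hence $\Phi_f$ has corank exactly $2$ there.
\end{example}

\begin{remark}
These curves are Ciani quartics. The restriction of the L\"uroth invariant to Ciani quartics was computed by machine in \cite{HS} and \cite[\S 3]{BLRS}. On our pencil their expression reduces to a constant times $(1-9t^2)^8P(t)^2$. This is an independent check of the coefficients of $\Phi$.
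\end{remark}

Let $\cD$ be the discriminant hypersurface. We recall that $\cL\cap\cD$ has two irreducible components $\cL_1$ and $\cL_2$, both of dimension $12$ \cite[\S 9]{PT}. The intersection is generically transverse along $\cL_1$ \cite[Theorem 0.1]{OS2}. Over a general point of $\cL_2$ the fibre of the Barth map is a single smooth point of the moduli space, at which the map is unramified \cite[\S\S 1, 9]{PT}. Consequently \emph{$\cL$ is smooth at the general points of $\cL_1$ and of $\cL_2$.}

\begin{proof}[Proof of Theorem \ref{T:sing}]
Let $\mathcal O=S/(L)$. By Propositions \ref{P:corank} and \ref{P:two}(iii), the finite extension of domains $\mathcal O\subset R^+$ is birational. Put $M=R^+/\mathcal O$, and let $\Sigma\subset\cL$ be the support of $M$. By Nakayama's lemma, $f\in\Sigma$ if and only if $Y_f$ has length at least $2$.

Let $f$ be the product of a linear form $\ell$ and a nonsingular cubic. The cubic has three inequivalent symmetric determinantal representations $B$, one for each even theta-characteristic \cite[Ch.~4]{Do}. The three nets $\diag(\ell,B)$ are fixed by $\diag(-1,1,1,1)$, so $\Lambda$ vanishes on them. In coordinates with $\det A_1\ne0$, the three pairs $(A_1^{-1}A_2,A_1^{-1}A_3)$ are semisimple and pairwise not conjugate. They are therefore separated by traces of words, which are $\Gamma$-invariant functions. So $Y_f$ has at least three points, and $\corank\Phi_f\ge3$. By semicontinuity, every quartic with a linear factor belongs to $\Sigma$ and has corank at least $3$.

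Together with Prop.~\ref{P:corank}(ii), this shows that $\Sigma=\{\corank\Phi_f\ge2\}$. Outside $\Sigma$ the cone over $\cL$ is isomorphic to a smooth open subset of $Y$. At the points of $\Sigma$ it is not normal. Hence $\Sigma=\Sing\cL$.

The $S$-modules $\mathcal O$ and $R^+=\cA^+/\Lambda\cA^-$ have projective dimension $1$, so they have depth $14$. Therefore $M$ has depth at least $13$. It is nonzero and has dimension at most $13$. So it is Cohen--Macaulay, and $\Sigma$ has pure dimension $12$. A component of $\Sigma$ contained in $\cD$ would be $\cL_1$ or $\cL_2$, and this has been excluded. So the nonsingular quartics are dense in $\Sigma$. By Prop.~\ref{P:two}, $\Sigma$ is the closure of the image of $Z$, and it is irreducible.

By Example \ref{X:cyclic} and semicontinuity, exactly two of the functions $\Lambda_\theta$ vanish at a general point of $\Sigma$. Their pullbacks to $V^6$ are, up to sign, $c'\Lambda'\pm c''\Lambda''$. By Prop.~\ref{P:two}(ii) their differentials are independent. So $\cL$ has two smooth transversal branches there. It follows that $M$ has length $1$ at the generic point of $\Sigma$, and $\deg\Sigma$ is the multiplicity of $M$.

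Now grade by the degree in $f$. By Theorem \ref{T:ring}, the generators of the free modules $\cA^+$ and $\Lambda\cA^-$ are counted by
\[
1+6T^2+T^3+21T^4+6T^5+T^6\quad\text{and}\quad T^3+6T^4+21T^5+T^6+6T^7+T^9 .
\]
The Hilbert series of $\mathcal O$ is $(1-T^{54})/(1-T)^{15}$. Hence that of $M$ is $\nu(T)/(1-T)^{15}$, where
\[
\nu(T)=6T^2+15T^4-15T^5-6T^7-T^9+T^{54}.
\]
We have $\nu(1)=\nu'(1)=0$, and therefore
\[
\deg\Sigma=\tfrac12\nu''(1)=6+90-150-126-36+1431=1215 .\qedhere
\]
\end{proof}

\end{document}
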